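\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title[Nodal sets in nonlocal sublinear problems]{Rectifiability and regularity of the nodal set in nonlocal sublinear problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider stationary solutions of
$$(-\Delta)^su=\lambda_+u_+^{q-1}-\lambda_-u_-^{q-1},\qquad \lambda_\pm>0 .$$
For all $s\in(0,1)$ and $q\in[1,2)$ we prove that the nodal set is countably $(n-1)$-rectifiable. Its Minkowski content is locally finite away from a closed set of degenerate points, and that set has locally finite content too. Degenerate points do occur: contrary to an earlier statement, the vanishing order can exceed $k_q=2s/(2-q)$. For $k_q\le1$ we show that the nodal set is a regular hypersurface near every point with a sign-changing one-dimensional blow-up. If moreover $q>1$ and the Morse index is finite, the other nodal points form a set of dimension at most $n-2$.
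\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For a linear elliptic equation with Lipschitz coefficients, the zero set of a nontrivial solution is a regular hypersurface outside a set of codimension two. The linear theory does not apply to $-\Delta u=\lambda_+u_+^{q-1}-\lambda_-u_-^{q-1}$ with $q\in[1,2)$, since the potential $|u|^{q-2}$ is singular on the set one wants to describe. For this equation Soave and Weth \cite{SW} proved unique continuation. Soave and Terracini \cite{ST} then bounded the vanishing order by $2/(2-q)$ and the dimension of the singular set by $n-2$.

This paper concerns the fractional equation
\begin{equation}\label{frac}
(-\Delta)^su=f(u):=\lambda_+u_+^{q-1}-\lambda_-u_-^{q-1},
\end{equation}
with $s\in(0,1)$, $q\in[1,2)$, $\lambda_\pm>0$ and $f(0)=0$. Nodal sets of $s$-harmonic functions were described in \cite{STT}, and minimizers with $q=1$ were studied in \cite{AG}. The closest work is that of Tortone \cite{To}. It states that the vanishing order is either a positive integer below
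$$k_q=\frac{2s}{2-q}$$
or $k_q$ itself, that the points of lower order lie on countably many $C^{1,\alpha}$ manifolds, and that the set $\mathcal T(u)$ of points of order $k_q$ has Hausdorff dimension at most $n-1$. When $k_q\le 1$, this dimension bound is all that is asserted about the structure of the nodal set. Regularity near points with a one-dimensional blow-up is posed there as an open problem, and the bound $n-1$ is expected to be optimal for all $s$ and $q$.

We replace the dimension bound by rectifiability and measure estimates, solve the regularity problem for sign-changing profiles, and show that $n-1$ is not always optimal. The list of vanishing orders in \cite{To} turns out to be incomplete, so we use none of the theorems of that paper.

\medskip
\noindent\textbf{Statements of the main results.}
As in \cite{To}, we work with the Caffarelli--Silvestre extension \cite{CS}. Put $X=(x,y)\in\R^n\times[0,\infty)$, $a=1-2s$, $L_a=\dv(y^a\nabla\cdot)$ and $\partial_y^a=\lim_{y\to0}y^a\partial_y$. Half-balls in $\R^{n+1}$ are denoted by $B_r^+(x)$ and balls in $\R^n$ by $B_r'(x)$. We take $n\ge2$; Theorem \ref{main} for $n=1$ follows by adding a variable. A \emph{solution} is a weak solution $u\in H^{1,a}(B_1^+)=H^1(B_1^+,y^adX)$ of
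\begin{equation}\label{ext}
L_au=0\ \text{ in }B_1^+,\qquad -\partial_y^au=f(u)\ \text{ on }B_1' .
\end{equation}
Let $F(t)=\int_0^tf$. A solution is \emph{stationary} if it is critical for $\frac12\int y^a|\nabla u|^2-\int_{\{y=0\}}F(u)$ under inner variations tangent to $\{y=0\}$. The published version of \cite{To} also assumes stationarity. It is automatic when $q(1+2s)>2$ (Lemma \ref{stat}).

The nodal set and its \emph{degenerate part} are
$$\Gamma(u)=\{x\in B_1':u(x,0)=0\},\qquad
\D(u)=\Big\{x\in B_1':\sup_{B_r'(x)}|u|=o(r^{k_q})\text{ as }r\to0\Big\}.$$

\begin{theorem}\label{main}
Let $s\in(0,1)$, $q\in[1,2)$, $\lambda_\pm>0$, and let $u\not\equiv0$ be a stationary solution. Then $\Gamma(u)$ is countably $(n-1)$-rectifiable. Moreover, $\D(u)$ is relatively closed in $B_1'$. If $Z$ is a compact subset either of $\Gamma(u)\setminus\D(u)$ or of $\D(u)$, there is $C=C(u,Z)$ such that
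$$\big|\{z\in\R^n:\dist(z,Z)<r\}\big|\le Cr,\qquad \mathcal H^{n-1}(Z\cap B'_r(x))\le Cr^{n-1}$$
for all $x\in\R^n$ and $r\in(0,1)$.
\end{theorem}

Let $\|u\|_{x,r}$ be the $H^{1,a}(B_1^+)$ norm of $u(x+r\,\cdot)$. The \emph{vanishing order} at $x$ is $\lim_{r\to0}\log\|u\|_{x,r}/\log r$. A \emph{blow-up limit} at $x$ is a weak limit of $u(x+r_j\,\cdot)/\|u\|_{x,r_j}$ with $r_j\to0$. It is \emph{one-dimensional} if it depends only on $y$ and $x\cdot\nu$ for some unit vector $\nu$.

\begin{example}\label{ex}
Let $q=4/3$ and $\lambda_\pm=1$, so that $f(t)=t^{1/3}$ and $k_q=3s$. The function
$$u=x_1^3-\frac{3}{1+a}\,x_1y^2-\frac{x_1y^{2s}}{2s}$$
is $L_a$-harmonic and satisfies $-\partial_y^au=x_1=f(u)$. It is stationary by Lemma \ref{stat}, and it vanishes on $\{x_1=0\}$ with order $1+2s>k_q$.

More generally, given a polynomial $P(x)$, let $\mathcal P_a[P]$ be the $L_a$-harmonic polynomial, even in $y$, with trace $P$. Then $\mathcal P_a[P^3]-\frac{y^{2s}}{2s}\mathcal P_{2-a}[P]$ is a stationary solution with $\Gamma=\D=\{P=0\}$. For $P=x_1^j$ the order is $j+2s$.
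\end{example}

The example contradicts Theorem 1.4 of \cite{To} (we use the numbering of the April 2020 preprint). In the proof of Proposition 4.1 there, the coefficient of $f$ in the rescaled boundary condition is unbounded when the order exceeds $k_q$, so the limit need not have zero Neumann data. The corrected statement is the following. For $n=1$ and $s=1/2$, vanishing orders under a sublinear boundary condition have also been studied in \cite{LTY}.

\begin{theorem}\label{orders}
Let $u$ be as in Theorem \ref{main}. At a point of $\Gamma(u)\setminus\D(u)$ the vanishing order is $k_q$ or a positive integer smaller than $k_q$. At a point of $\D(u)$ it is $2s$ if $q=1$, and it is $j+2s\ge k_q$ for some integer $j\geq 1$ if $q>1$.
\end{theorem}

Now let $k_q\le1$. Denote by $\mathcal R(u)$ the set of nodal points with a one-dimensional blow-up limit whose trace changes sign. Denote by $\mathcal E(u)$ the set of those with a one-dimensional blow-up limit of trace $A|x\cdot\nu|^{k_q}$, $A\ne0$.

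\begin{theorem}\label{reg}
Let $u$ be as in Theorem \ref{main} and let $k_q\le1$.
\begin{enumerate}
\item $\mathcal R(u)$ is relatively open in $\Gamma(u)$, and the blow-up limit is unique at each of its points. It is a $C^{1,\alpha}$ hypersurface if $k_q<1$, and a $C^1$ hypersurface if $k_q=1$.
\item $\Gamma(u)\setminus(\mathcal R(u)\cup\mathcal E(u)\cup\D(u))$ has Hausdorff dimension at most $n-2$, and $\mathcal E(u)=\emptyset$ if $q=1$.
\end{enumerate}
\end{theorem}

For $q>1$, the Morse index of $u$ is the index on $C_c^\infty(B_1)$ of the form $\int_{B_1^+} y^a|\nabla\varphi|^2-\int_{B_1'}f'(u)\varphi^2$, with $f'(0)=+\infty$.

\begin{corollary}\label{morse}
Let $q\in(1,2)$ and let $u\not\equiv0$ be a stationary solution of finite Morse index. Then $\D(u)=\emptyset$, so the whole nodal set has locally finite Minkowski content and $\mathcal H^{n-1}$ measure. If $k_q\le1$, then $\Gamma(u)\setminus\mathcal R(u)$ is relatively closed and has dimension at most $n-2$.
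\end{corollary}

\begin{theorem}\label{sharp}
Assume that neither $k_q$ nor $k_q-2s$ is an integer. If the interval $(k_q-2s,k_q)$ contains two integers, then $\dim_{\mathcal H}\mathcal T(u)\le n-2$ for every stationary solution $u\not\equiv0$. Otherwise there is a stationary solution for which $\mathcal T(u)$ is a hyperplane.
\end{theorem}

The first case occurs, for instance, for $s=3/4$ and $q=4/3$.

\begin{remark}
Three questions remain open. We do not know whether the measure of $\Gamma(u)\setminus\D(u)$ can be infinite in a neighbourhood of a degenerate point. Near $\mathcal E(u)$ we prove nothing beyond Theorem \ref{main}. Finally, we cannot remove stationarity when $q(1+2s)\le2$.
\end{remark}

\begin{remark}
Several ideas are borrowed. The Weiss functional for \eqref{ext} appears in \cite{To}, and its sign was used to detect degenerate points in \cite{MW}. The frequency formula at such points follows Varvaruca and Weiss \cite{VW}. The covering argument is a variant of that of Naber and Valtorta \cite{NV}, which has been applied to the thin obstacle problem \cite{FS}, to degenerate Bernoulli points \cite{KW} and to stationary nonlocal minimal surfaces \cite{WWW}. The improvement of flatness follows the scheme of \cite{DR,DSS}, and the case $k_q=1$ uses the projection method of \cite{ASW}.

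The main new difficulty is that the frequency is not monotone at non-degenerate points, where the Weiss energy may tend to $-\infty$. We show that the total deviation from homogeneity is nevertheless uniformly bounded (Proposition \ref{pinch}), and we arrange the covering argument so that it needs no monotone density.
\end{remark}

\noindent\textbf{Structure of the paper.}
Section \ref{s2} contains the linear theory and the monotonicity formulas. Section \ref{s3} gives uniform estimates at degenerate and non-degenerate points. Section \ref{s4} studies blow-up limits and proves Theorem \ref{orders}. Theorem \ref{main} is proved in Section \ref{s5}, Theorem \ref{sharp} in Section \ref{s6}, and Theorem \ref{reg} and Corollary \ref{morse} in Section \ref{s7}.

\section{Preliminaries}\label{s2}
We write $k=k_q$ and $p=q-1$, so that $k-2s=pk$. We use the following standard facts about a function $w\in H^{1,a}(B_1^+)$ with $L_aw=0$. Such a function is analytic in $\{y>0\}$.

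\begin{itemize}
\item[(L1)] If $|\partial_y^aw|\le A(1+|w|)$, then $w$ is locally H\"older continuous up to $B_1'$, with bounds depending on $A$ and $\|w\|_{H^{1,a}}$. If $\partial_y^aw\in C^\beta$ (read $L^\infty$ for $\beta=0$), the trace is locally $C^{\beta'}$ for all $\beta'<\beta+2s$. Nonnegative weak supersolutions of $\dv(|y|^a\nabla\cdot)$ satisfy the weak Harnack inequality. See \cite{FKS,JLX}.
\item[(L2)] If $\partial_y^aw=0$, the even extension of $w$ is smooth, with interior estimates; this holds for every $a>-1$. If $w=0$ on $B_1'$, then $w=y^{2s}g$, where $g$ is such an even solution for $L_{2-a}$. See \cite{STV1,STV2}.
\item[(L3)] If $w=\partial_y^aw=0$ on a nonempty open subset of $B_1'$, then $w\equiv0$. See \cite{FF,Ru}.
\end{itemize}

Suppose that $w_j$ is bounded in $H^{1,a}$, $L_aw_j=0$ and $-\partial_y^aw_j=\mu_jf(w_j)$ with $\mu_j$ bounded. By (L1) a subsequence converges locally uniformly to some $w$. Testing with $\eta^2(w_j-w)$ shows that it also converges strongly in $H^{1,a}_{\rm loc}$.

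\begin{lemma}\label{stat}
For a unit vector $e\in\R^n$ let $u^\tau=u(\cdot+\tau e)$. A solution is stationary if
\begin{equation}\label{besov}
\int_K|f(u^\tau)-f(u)|\,|u^\tau-u|\,dx=o(\tau)
\end{equation}
for all $e$ and all compact $K\subset B_1'$. This holds if the trace is locally Lipschitz, and it holds for every solution if $q(1+2s)>2$.
\end{lemma}

\begin{proof}
Add the equations for $u$ and $u^\tau$ and test with $\eta(u^\tau-u)/2\tau$. Since $f$ is monotone, $\frac12(f(u^\tau)+f(u))(u^\tau-u)$ differs from $F(u^\tau)-F(u)$ by at most the integrand in \eqref{besov}. Letting $\tau\to0$ gives
$$\int y^a\Big(\partial_eu\,\nabla u\cdot\nabla\eta-\tfrac12|\nabla u|^2\partial_e\eta\Big)=-\int_{B_1'}F(u)\,\partial_e\eta ,$$
which is stationarity for the field $\eta e$. For a vertical field $\xi=O(y)$, multiply the equation by $\xi\cdot\nabla u$ and integrate over $\{y>\eps\}$. The boundary terms are $O(\eps^{1+a}\int|\nabla u(x,\eps)|^2dx)$, and they tend to zero along a sequence because the energy is finite.

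If the trace is Lipschitz, \eqref{besov} follows from $f(u^\tau)\to f(u)$ in $L^1_{\rm loc}$. By (L1) and a bootstrap, the trace is Lipschitz if $k>1$, and it is $C^\gamma$ for all $\gamma<k$ if $k\le1$. In the second case the integrand is $O(\tau^{q\gamma})$. Finally, $qk>1$ is equivalent to $q(1+2s)>2$.
\end{proof}

From now on $u\not\equiv0$ is a stationary solution. The rescalings $u_{x,r}=r^{-k}u(x+r\,\cdot)$ solve the same problem. With $S^+$ the upper unit half-sphere, set
$$D=\int_{B_1^+}y^a|\nabla u_{x,r}|^2,\qquad H=\int_{S^+}y^au_{x,r}^2,\qquad \Phi=\int_{B_1'}F(u_{x,r}),$$
$$M=(D+H)^{1/2},\qquad W=D-2\Phi-kH .$$
We take $M$ as the $H^{1,a}(B_1^+)$ norm of $u_{x,r}$, so $\Phi\le CM^q$ by the trace inequality. We write $W(x,r)$, or $W(w;x,r)$ for another function $w$, or $W(t)$ with $t=\log r$, and similarly for the other quantities. A dot denotes $d/dt$. Let $v(t)=u_{x,r}|_{S^+}$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(S^+,y^a)$.

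\begin{proposition}
We have
\begin{equation}\label{weiss}
\tfrac12\dot H=\langle v,\dot v\rangle=W+(2-q)\Phi,\qquad \dot W=2\|\dot v\|^2 .
\end{equation}
Where $H>0$, put $N=W/H$, $\sigma=\dot H/2H=N+(2-q)\Phi/H$ and $E=\|\dot v-\sigma v\|^2/H$. Then
\begin{equation}\label{freq}
\dot N=2E+2(2-q)\,\sigma\,\Phi/H .
\end{equation}
\end{proposition}

\begin{proof}
Testing with $u$ gives $\langle v,\dot v+kv\rangle=D-q\Phi$, which is the first identity. Radial inner variations give the Pohozaev identity
$$\frac{d}{dt}(D-2\Phi)=2\|\dot v+kv\|^2-2k(D-2\Phi)-4s\Phi .$$
Subtracting $k\dot H$ and using $(2-q)k=2s$, we get the second. Finally, $\dot N=2\|\dot v\|^2/H-2N\sigma=2E+2\sigma(\sigma-N)$.
\end{proof}

When $q=1$ there is an additional symmetry. Let $Y=y^{2s}/2s$ and $I=[-\lambda_-,\lambda_+]$. For $c\in I$, the function $u^{[c]}=u+cY$ solves \eqref{ext} with nonlinearity $f-c$, whose primitive is nonnegative. Since $Y$ is $k$-homogeneous, Green's formula shows that $W$ and $\dot v$ do not depend on $c$. Hence \eqref{weiss} and \eqref{freq} hold for each $u^{[c]}$.

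\section{Uniform estimates at degenerate and non-degenerate points}\label{s3}
We work with the set
$$\D=\{x\in B_1':W(x,0^+)\ge0\}.$$
Lemmas \ref{deg} and \ref{lim} will show that $\D=\D(u)$.

\begin{lemma}\label{deg}
$\D$ is relatively closed. Let $x\in\D$. Then $H(x,\cdot)$ is positive and nondecreasing, and the same holds for each $u^{[c]}$ when $q=1$. As $r\to0$, locally uniformly, $u_{x,r}\to0$ if $q>1$, and $u_{x,r}\to-c(x)Y$ for some $c(x)\in I$ if $q=1$.
\end{lemma}

\begin{proof}
$W$ is continuous in $x$ and nondecreasing in $r$, so $\D$ is closed. By \eqref{weiss}, $H$ is nondecreasing and $\int_{-\infty}\Phi\,dt<\infty$. If $H$ vanished at some radius, the trace of $u$ would vanish on a ball. So would $f(u)$, and (L3) would give $u\equiv0$.

Since $\Phi(t)\le C\Phi(t')$ for $t'\in[t,t+1]$, we have $\Phi\to0$. Thus $D=W+2\Phi+kH$ is bounded and $\{u_{x,r}\}$ is precompact. Every limit has zero trace, and it is $k$-homogeneous because $\dot W$ is integrable. If $q>1$, it also has zero Neumann data, so it vanishes. If $q=1$, it equals $-cY$ by (L2), and $c\in I$ because $c$ is a weak limit of $f(u_{x,r})$. The monotonicity of $H(u^{[c]};x,\cdot)$ shows that $c$ does not depend on the subsequence.
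\end{proof}

\begin{lemma}\label{endpoint}
If $q=1$ and $x\in\D$, then $c(x)\in\{\lambda_+,-\lambda_-\}$.
\end{lemma}

\begin{proof}
Suppose that $x=0$ and that $c(0)$ is interior to $I$. Replace $u$ by $u^{[c(0)]}$, so that $F(t)\ge\lambda|t|$ with $\lambda>0$. After rescaling, $|u|\le\eps$ in $B_1^+$ with $\eps$ as small as we like, and $[u]_{C^\alpha(B_1^+)}\le C$. We show that the trace vanishes on $B'_{1/4}$, which is impossible as in Lemma \ref{deg}.

\emph{Step 1.} Let $R<1$. Let $u_1$ be the $L_a$-harmonic Poisson extension of $u\mathbf 1_{B_R'}$, let $u_2=u-u_1$, and let $g=-\partial_y^au_2$. By (L2), $g$ is smooth in $B_R'$. We claim that if $\varrho<R$ and $\|g\|_{C^1(B_\varrho')}\le C\eps$, then
\begin{equation}\label{step1}
\int_{-\infty}^{\log \varrho}\Phi\,dt\le H(u_1;0,\varrho).
\end{equation}
Let $v_i$ be the spherical profile of $u_i$. The function $\zeta=X\cdot\nabla u_2-2su_2$ is $L_a$-harmonic, with zero trace, Neumann data $x\cdot\nabla g$ and profile $\dot v_2$. Green's formula for the pairs $(u_1,u_2)$, $(u_1,\zeta)$, $(u_2,\zeta)$ gives
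$$\langle v_2,\dot v_1\rangle-\langle v_1,\dot v_2\rangle=e_0,\qquad
\langle\dot v_1,\dot v_2\rangle-\langle v_1,\ddot v_2\rangle=e_1,\qquad
\|\dot v_2\|^2=\langle v_2,\ddot v_2\rangle,$$
where $e_0=r^{-n-2s}\int_{B_r'}gu$ and $e_1=r^{-n-2s}\int_{B_r'}u\,x\cdot\nabla g$. Put
$$W_1=W-2\langle v_1,\dot v_2\rangle-\langle v_2,\dot v_2\rangle .$$
By \eqref{weiss},
$$\dot W_1=2\|\dot v_1\|^2+2e_1,\qquad \langle v_1,\dot v_1\rangle=W_1+\Phi-e_0 .$$
We have $W_1(-\infty)\ge0$, since $v_1,v_2$ are bounded and $\dot v_2=O(r)$. Also $|e_0|\le C\eps\Phi$ and $|e_1|\le C\eps r\Phi$. Integrating both identities, we get $\frac12H(u_1;0,\varrho)\ge(1-C\eps)\int_{-\infty}^{\log\varrho}\Phi$. This proves \eqref{step1}.

\emph{Step 2.} For $j\ge-1$ let $R_j=\frac14+2^{-j-2}$ and $m_j=\int_{B'_{R_j}}|u|$. Put $\vartheta=\alpha/(n+\alpha)$, and fix $K\ge2^{n+4}$ with $K^\vartheta\ge4$. We prove by induction that $m_j\le|B_1'|\eps K^{-j}$. This is clear for $j\le0$.

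Assume it up to $j\ge0$. Take $R=R_j$ in Step 1, and let $\varrho_j=(R_j+R_{j+1})/2$. The function $u_2$ is the sum of the Poisson extension of $u\mathbf 1_{B'_{3/4}\setminus B'_{R_j}}$ and of an $L_a$-harmonic function bounded by $2\eps$ that vanishes on $B'_{3/4}$. Hence
$$\|g\|_{C^1(B'_{\varrho_j})}\le C\eps+C\sum_{i=0}^j2^{(n+3)i}m_{i-1}\le C\eps .$$
Average \eqref{step1} over $\varrho$ in the upper half of $(R_{j+1},\varrho_j)$. The Poisson kernel has unit mass, so
$$m_{j+1}\le C4^j\int_{B_1^+}y^au_1^2\le C4^jm_j\sup_{B'_{R_j}}|u|\le C4^jm_j^{1+\vartheta}\le C\eps^\vartheta m_j .$$
For small $\eps$ this closes the induction, and $m_j\to0$.
\end{proof}

For $q=1$ we thus have $\D=\D^+\cup\D^-$, where $\D^\pm=\{c(x)=\pm\lambda_\pm\}$. Both sets are closed, because $H(u^{[c]};x,0^+)=(c-c(x))^2\|Y\|^2$ is upper semicontinuous on $\D$ for every $c\in I$. By symmetry it suffices to treat $\D^+$. We call a compact set $Z\subset\Gamma(u)$ \emph{admissible} if it is of one of the following types:
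\begin{itemize}
\item[(A)] $Z\cap\D=\emptyset$;
\item[(B)] $q>1$ and $Z\subset\D$;
\item[(C)] $q=1$ and $Z\subset\D^+$. In this case $u$ is replaced by $u^{[\lambda_+]}$ in all rescalings and functionals.
\end{itemize}
Constants may depend on $u$ and $Z$, but not on $x\in Z$.

Let $Z$ be of type (A). By compactness and monotonicity, $W\le-c_0<0$ for $x\in Z$ and $t\le t_0+2$, with suitable $c_0$ and $t_0$. Then $c_0+D\le2\Phi+kH$ and $\Phi\le CM^q$. Together with \eqref{weiss}, this gives
\begin{equation}\label{basic}
M\ge c_1>0,\qquad M^2+|W|\le C(1+H),\qquad \dot H\le C(1+H).
\end{equation}
The next lemma says that a solution of large amplitude cannot be too close to being $k$-homogeneous, even when $k$ is an integer.

\begin{lemma}\label{res}
Let $Z$ be of type (A). There are $H_0,c>0$ such that, if $x\in Z$, $t\le t_0$ and $H(t)\ge H_0$, then $W(t+1)-W(t)\ge cH(t)^{q-1}$.
\end{lemma}

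\begin{proof}
Otherwise there are rescalings $w_j=u_{x_j,r_j}/H_j^{1/2}$, with $H_j=H(x_j,r_j)\to\infty$, such that
$$-\partial_y^aw_j=\mu_jf(w_j),\qquad \|X\cdot\nabla w_j-kw_j\|_{L^2(B_e^+\setminus B_1^+,\,y^a)}=o(\mu_j),$$
where $\mu_j=H_j^{q/2-1}\to0$. By \eqref{basic}, a subsequence converges uniformly in $B_e^+$ to a $k$-homogeneous $L_a$-harmonic function $P\not\equiv0$ with $\partial_y^aP=0$. Let $\eta=\eta(|X|)\geq0$ be a cut-off function in $B_e$, equal to $1$ in $B_1$. Green's formula gives
$$\mu_j\int_{B_e'}\eta f(w_j)P=\int_{B_e^+}y^a\frac{\eta'}{|X|}P\,(X\cdot\nabla w_j-kw_j)=o(\mu_j).$$
Hence $\int\eta f(P)P=0$. So $P$ vanishes on $B_1'$, which contradicts (L3).
\end{proof}

We measure the deviation from homogeneity, of any degree, by
$$\omega(x,r)=M(x,r)^{-2}\inf_{\kappa\in\R}\int_{\log r}^{\log r+2}\|\dot v-\kappa v\|^2\,dt .$$

\begin{proposition}\label{pinch}
If $Z$ is admissible, there are $r_0$ and $C$ such that, for all $x\in Z$,
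$$M(x,r')\le CM(x,r)\quad(r\le r'\le2r\le2r_0),\qquad\qquad \sum_{r\le r_0\ \mathrm{dyadic}}\omega(x,r)\le C .$$
\end{proposition}

\begin{proof}
The main point is to prove, on a suitable half-line $J$, that
\begin{equation}\label{key}
M^2\le CH\ \text{ on }J,\qquad \sup_J|N|+\int_J\Big(E+|\dot N|+\frac{\Phi^2}{H^2}\Big)dt\le C .
\end{equation}

\emph{Types (B) and (C).} Take $J=(-\infty,t_0]$ with $t_0$ sufficiently negative. Here $N\ge0$, so \eqref{freq} gives $\dot N\ge2E+2(2-q)^2\Phi^2/H^2$. Since $N(x,e^{t_0})$ is continuous on $Z$, the second part of \eqref{key} follows. Then $\log H(t+1)-\log H(t)=2\int_t^{t+1}\sigma\le C$. Consequently $\Phi(t)\le C\inf_{[t,t+1]}\Phi\le CH(t)$, and so $M^2\le CH$. This also proves the doubling inequality.

\emph{Type (A).} Doubling follows from \eqref{basic}. Take $J=\{t\le t_0:W(t)\le-M_0\}$, which may be empty, with $M_0$ so large that $H\ge\max(H_0,1)$ on $J$. On $J$ we have $M^2+|W|\le CH$ and $\Phi\le CH^{q/2}$. In particular $N$ is bounded, and
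$$\frac{|\sigma|\Phi}{H}+\frac{\Phi^2}{H^2}\le CG,\qquad G:=H^{q/2-2}\big(|W|+H^{q/2}\big).$$
By \eqref{freq}, it suffices to bound $\int_JG$. Fix $C_1$ with $2(2-q)\Phi\le C_1H^{q/2}$ on $J$.

If $|W|\ge C_1H^{q/2}$, then $|\dot H|\ge|W|$. Hence $\dot W\ge\dot H^2/2H\ge W^2/2H$, and
$$G\le CH^{q/2-1}\dot W/|W|\le C|W|^{q/2-2}\dot W .$$
If $|W|<C_1H^{q/2}$, then Lemma \ref{res} and the monotonicity of $W$ give
$$G\le CH^{q-2}\le CH^{q-1}|W|^{-2/q}\le C\int_t^{t+1}|W|^{-2/q}\dot W .$$
Both right-hand sides have bounded integral, because $|W|\ge c_0$ and $q<2$. This proves \eqref{key}.

\emph{Conclusion.} If $[t,t+2]\subset J$, choose $\kappa=N(t)$ in the definition of $\omega$. Since $N$ is bounded,
$$\omega(x,e^t)\le C\int_t^{t+2}\big(E+|\dot N|+\Phi^2/H^2\big).$$
If $Z$ is of type (A) and $[t,t+2]$ misses $J$, choose $\kappa=0$. Then $\omega(x,e^t)\le C(W(t+2)-W(t))$, with $-M_0\le W\le0$ on this interval. Only boundedly many dyadic scales remain, and $\omega\le C$ by doubling.
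\end{proof}

\section{Blow-up analysis}\label{s4}
Let $Z$ be admissible, $x_j\in Z$, $r_j\to0$ and $M_j=M(x_j,r_j)$. By doubling, a subsequence of $w_j=u_{x_j,r_j}/M_j$ converges weakly in $H^{1,a}(B_R^+)$ for every $R$, and smoothly in $\{y>0\}$, to an $L_a$-harmonic function $w$. We call $z\in\R^n$ a \emph{marked point} if it is a limit point of $(z_j-x_j)/r_j$ with $z_j\in Z$. The origin is marked.

\begin{lemma}\label{lim}
The limit $w$ is not identically zero, and:
\begin{enumerate}
\item for type (A), the convergence is locally uniform, and the trace of $w$ does not vanish identically near any marked point;
\item $w$ is not of the form $e^{\zeta\cdot x}g(y)$;
\item if $w$ is invariant under the translations parallel to a hyperplane $V\subset\R^n$ and homogeneous about the points of $V$, then every marked point lies in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For types (B) and (C), $w\not\equiv0$ because $M^2\le CH$ and the trace on $S^+$ is compact. For type (A), $-\partial_y^aw_j=\mu_jf(w_j)$ with $\mu_j=M_j^{q-2}\le C$. So the convergence is uniform and strong, and $M(w;0,1)=1$.

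(1) Suppose that the trace vanishes near a marked point $z$. If $q>1$ or $\mu_j\to0$, the Neumann data vanish there too, contradicting (L3). Otherwise $q=1$ and, along a subsequence, $M_j\to M_\infty\in(0,\infty)$. Then $W(M_\infty w;z,\varrho)\le-c_0$ for all $\varrho$. But $w=y^{2s}g$ near $z$ with $g$ smooth, so this quantity tends to $0$ as $\varrho\to0$.

(2), (3) Suppose that one of them fails. Let $z=0$ in the first case, and let $z$ be a marked point outside $V$ in the second. Near $z$, separation of variables reduces $L_aw=0$ to an ordinary differential equation with a regular singular point at $y=0$ and exponents $0$ and $2s$. Thus
$$w=\alpha g_0+\beta y^{2s}g_1\quad\text{near }z,$$
with $g_0,g_1$ smooth, $g_0(z)=g_1(z)=1$ and $(\alpha,\beta)\neq(0,0)$.

For type (A), $w(z)=0$ gives $\alpha=0$, which contradicts (1). For types (B) and (C), the monotonicity of $H(z_j,\cdot)$ shows that $H(w;z,\varrho)$ is bounded as $\varrho\to0$. So $\alpha=0$. For type (B) also $\beta=0$, since $k>2s$, a contradiction.

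For type (C), the Neumann data of $u^{[\lambda_+]}$ are nonpositive, so $\beta>0$. By Dini's theorem $H(x,r)\to0$ uniformly on $Z$, and hence $M_j\to0$. Thus $c_j=\lambda_+-2s\beta M_j\in I$ for large $j$. The function $H(u^{[c_j]};z_j,\cdot)$ is nondecreasing, with limit $\beta^2M_j^2\|y^{2s}\|^2$ at $0$. Therefore $H(w-\beta y^{2s};z,\varrho)\ge\beta^2\|y^{2s}\|^2$ for every $\varrho$. This is false for small $\varrho$.
\end{proof}

Lemma \ref{deg} gives $\D\subset\D(u)$. Lemma \ref{lim}(1) with $Z=\{x\}$, together with $M\ge c_1$, gives the opposite inclusion.

\begin{proof}[Proof of Theorem \ref{orders}]
Let $x\in\Gamma(u)$. Suppose first that $x$ belongs to
$$\mathcal C=\{x:-\infty<W(x,0^+)<0\}.$$
By Lemma \ref{res}, $H<H_0$ at all small scales. So $M$ is bounded above and below, and the order is $k$. By \eqref{weiss}, the limits of $u_{x,r}$ are $k$-homogeneous.

If $q=1$ and $x\in\D$, the order is $2s$ by Lemmas \ref{deg} and \ref{endpoint}.

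In the remaining cases \eqref{key} holds on a nonempty half-line. So $N$ has a limit $N_0$ as $t\to-\infty$, and $\log H/2t\to N_0$. The order is therefore $k+N_0$, and the blow-up limits are homogeneous of that degree.

If $W(x,0^+)=-\infty$, then $N_0\le0$ and $M\to\infty$. The limits have zero Neumann data and vanish at the origin. By (L2) their degree is a positive integer, at most $k$.

If $x\in\D$ and $q>1$, then $N_0\ge0$ and $\int_{B_1'}F(w_j)=\Phi/M^q\le CM^{2-q}\to0$. The limits have zero trace, so by (L2) their degree is $j+2s$ for an integer $j$. Here $j\ge1$, since $k>2s$.
\end{proof}

We shall use the following observation twice. If $(X-z)\cdot\nabla w$ and $(X-z')\cdot\nabla w$ are both multiples of $w$, then $(z-z')\cdot\nabla w=0$. Indeed, $(z'-z)\cdot\nabla$ is the commutator of the two operators.

\begin{lemma}\label{federer}
The set $\Sigma$ of points of $\mathcal C$ with no one-dimensional blow-up limit has dimension at most $n-2$.
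\end{lemma}

\begin{proof}
Let $\Theta=W(\cdot,0^+)$, $x\in\Sigma$ and $\rho>0$. We claim that there is $\eps>0$ such that, for $r<\eps$, the set $\{z\in B_r'(x):\Theta(z)\ge\Theta(x)-\eps\}$ lies within distance $\rho r$ of an $(n-2)$-plane through $x$.

Otherwise we find $r_j\to0$ and points $z_j^1,\dots,z_j^{n-1}$ with $\Theta(z^i_j)\ge\Theta(x)-1/j$, such that the vectors $(z_j^i-x)/r_j$ have linearly independent limits $z^i$. By continuity and monotonicity of $W$, we have $W(z_j^i,Rr_j)-\Theta(z_j^i)\to0$ for every $R$. So a blow-up limit at $x$ is homogeneous about $0,z^1,\dots,z^{n-1}$. It is then one-dimensional, a contradiction.

Splitting $\Sigma$ according to $\eps$ and to the value of $\Theta$, we obtain countably many sets, each lying within $\rho r$ of an $(n-2)$-plane in every small ball of radius $r$ centred on it. Such sets have dimension at most $n-2+o(1)$ as $\rho\to0$; see \cite[Section 3.4]{Si}.
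\end{proof}

\begin{proposition}\label{planes}
Let $Z$ be admissible. After decreasing $r_0$ and multiplying $\omega$ by a constant, there are hyperplanes $V_{x,r}\subset\R^n$, for $x\in Z$ and $r\le r_0$, with the following properties.
\begin{enumerate}
\item $\dist(z,V_{x,r})^2\le r^2\omega(z,r)$ for all $z\in Z\cap B'_{3r}(x)$.
\item Given $\rho,\eta>0$, there are $\delta,r_1>0$ such that the following holds for $r\le r_1$. If $\{z\in Z\cap B'_{3r}(x):\omega(z,r)\le\delta\}$ is not contained in the $\rho r$-neighbourhood of an $(n-2)$-plane, then $\dist(z,V_{x,r})\le\eta r$ for all $z\in Z\cap B'_{3r}(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be the unit ball centred at $(0,3)\in\R^n\times\R$. Put $\tilde u=u_{x,r}/M(x,r)$, and let $\Pi$ be the orthogonal projection onto $\tilde u^\perp$ in $L^2(Q)$. Consider the affine map
$$\mathcal L:\R^n\to L^2(Q),\qquad \mathcal L(\zeta)=\Pi\big((X-\zeta)\cdot\nabla\tilde u\big).$$
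For $|\zeta|<3$ we have $Q\subset\{2<|X-\zeta|<6\}$. By doubling, it follows that $\|\mathcal L(\frac{z-x}r)\|^2\le C\omega(z,r)$ for $z\in Z\cap B'_{3r}(x)$.

The linear part of $\mathcal L$ has norm at least $c>0$ for small $r$. Otherwise some limit $w$ satisfies $\nabla_xw=\zeta w$ in $Q$ for a constant vector $\zeta$. By analyticity this holds everywhere, contradicting Lemma \ref{lim}(2). So there is a unit vector $e\in L^2(Q)$ for which the affine function $\langle\mathcal L,e\rangle$ has slope at least $c$. Let $V_{x,r}$ be its zero set, scaled back. Then
\begin{equation}\label{dist}
\dist(z,V_{x,r})\le Cr\,\big\|\mathcal L\big(\tfrac{z-x}r\big)\big\|,
\end{equation}
and (1) follows.

If (2) fails along $\delta_j,r_j\to0$, the limit map $\mathcal L$ vanishes at $n$ affinely independent points, hence on the hyperplane $V$ that they span. The limit $w$ is then homogeneous about the points of $V$ and invariant along $V$. By Lemma \ref{lim}(3), $\mathcal L$ vanishes at all marked points. Now \eqref{dist} gives a contradiction.
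\end{proof}

\section{Measure estimates and rectifiability}\label{s5}
In this section $m=n-1$, and $B_r(x)$ denotes a ball in $\R^n$. The radii $r,R,r_0,\tau$ and the ratio $\rho$ are powers of $2$. For a measure $\mu$ let
$$\beta_\mu(x,t)^2=\inf_Vt^{-m-2}\int_{B_t(x)}\dist(z,V)^2d\mu(z),$$
where $V$ ranges over hyperplanes. We use two known theorems.

\smallskip
\noindent\emph{Discrete Reifenberg theorem} (\cite[Theorem 3.4]{NV}, in the form of \cite[Theorem 1.1]{Mi}). Let $B_{r_i}(z_i)\subset B_2$ be disjoint and let $\mu=\sum r_i^m\delta_{z_i}$. If $\int_{B_\varrho(x)}\int_0^\varrho\beta_\mu(z,t)^2\frac{dt}td\mu(z)\le\varrho^m$ for all $B_\varrho(x)\subset B_2$, then $\mu(B_1)\le C(n)$.

\smallskip
\noindent\emph{Rectifiability criterion} \cite[Corollary 1.3]{AT}. Let $Z$ be measurable with $\mathcal H^m(Z)<\infty$, and let $\mu=\mathcal H^m|_Z$. If $\int_0^1\beta_\mu(x,t)^2\frac{dt}t<\infty$ for $\mu$-a.e.\ $x$, then $Z$ is $m$-rectifiable.

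\smallskip
Fix an admissible set $Z$, and for $z\in Z$ put
$$\beta(z,r)=\sup\{r^{-1}\dist(z,V_{x,r}):x\in Z\cap B_r(z)\}.$$
For $t>0$, let $r(t)$ be the power of $2$ in $[2t,4t)$.

\begin{lemma}\label{pack}
There are $\delta_0,C_0>0$, depending only on $n$, with the following property. Let $R\le r_0$, and let $B_{r_i}(z_i)$ be finitely many disjoint balls with $z_i\in Z\cap B_R(x_0)$ and $r_i\le R$. If $\sum_{r_i<r\le R}\beta(z_i,r)^2\le\delta_0$ for each $i$, then $\sum r_i^m\le C_0R^m$.
\end{lemma}

\begin{proof}
We argue by induction on the number of balls. Let $\mu=\sum r_i^m\delta_{z_i}$, and call a ball \emph{crowded} if it contains at least two centres. The centres in a crowded ball $B_t(x)$ have $r_i<2t$. Apply the inductive hypothesis to all of them but one, with $\min(R,r(t))$ in place of $R$. This gives
\begin{equation}\label{upper}
\mu(B_t(x))\le(C_0+1)(4t)^m\qquad\text{for crowded balls.}
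\end{equation}
Let $t\le R/2$. If $B_t(z_j)$ is not crowded, then $\beta_\mu(z_j,t)=0$. If it is crowded, the hyperplane $V_{z_j,r(t)}$ gives
$$\beta_\mu(z_j,t)^2\le16\,t^{-m}\sum_{z_i\in B_t(z_j)}r_i^m\beta(z_i,r(t))^2 .$$
For each term of this sum, $r_i<r(t)\le R$ and $B_{2t}(z_i)$ is crowded. Fubini's theorem and two applications of \eqref{upper} yield
$$\int_{B_\varrho(x)}\int_0^\varrho\beta_\mu(z,t)^2\frac{dt}t\,d\mu(z)\le C(n)(C_0+1)^2\delta_0\,\varrho^m\qquad(\varrho\le R/2).$$
At most $C(n)$ of the balls have $r_i>R/4$. Cover the other centres by $C(n)$ balls of radius $R/4$ and apply the discrete Reifenberg theorem in each. If $C(n)(C_0+1)^2\delta_0\le1$, we obtain $\sum r_i^m\le C'(n)R^m$. So we may choose $C_0=C'(n)$, and then $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove the estimates and rectifiability for an admissible $Z$, since $\Gamma(u)$ is a countable union of such sets. Let $\theta(z,r)=\sum_{r'\le r}\omega(z,r')$. By Proposition \ref{pinch}, $\theta\le\Lambda$ for some $\Lambda$.

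Fix $\tau\le r_0$. For $S\subset Z$, let $\mathcal M(S)$ be $\tau^m$ times the least number of balls of radius $\tau$ that cover $S$. Define
$$A(L)=\sup\big\{R^{-m}\mathcal M(\{z\in Z\cap B_R(x_0):\theta(z,R)\le L\}):x_0\in\R^n,\ \tau\le R\le r_0\big\}.$$
This is finite, and it is zero for $L<0$. We shall find $\delta$ and $C$, independent of $\tau$ and $L$, such that
\begin{equation}\label{rec}
A(L)\le\tfrac12A(L)+C\big(1+A(L-\delta)\big).
\end{equation}

\emph{Choice of the constants.} Choose a power of two $K\ge4$ with $64K^{-2}\le\delta_0/3$, and then $\eta$ with $\eta^2\log_2K\le\delta_0/3$. The number $\rho\le1/2$ will be fixed below, depending only on $n$. Take $\delta\le\delta_0/6$ and $r_0\le r_1$ according to Proposition \ref{planes}(2).

\emph{Stopping radii.} Let $S=\{z\in Z\cap B_R(x_0):\theta(z,R)\le L\}$ and $S_r=\{z\in S:\theta(z,r)>L-\delta\}$. Points of $S_r$ satisfy $\sum_{r<r'\le R}\omega(\cdot,r')<\delta$. For $z\in S$ and $\tau\le r\le R$, call $(z,r)$ \emph{bad} if $S_{\rho r}\cap B_{2r}(z)$ lies in the $\rho r$-neighbourhood of an $(n-2)$-plane. Let $r_z$ be the largest bad radius, or $\tau$ if there is none. We claim that
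\begin{equation}\label{small}
\sum_{r_z<r\le R}\beta(z,r)^2\le\delta_0 .
\end{equation}
We may assume $r_z<R$. Then $(z,2r_z)$ is not bad, so there is $z'\in S_{2\rho r_z}\cap B_{4r_z}(z)$. For $r\ge Kr_z$, Proposition \ref{planes}(1) gives
$$\beta(z,r)^2\le2\omega(z',r)+32r_z^2/r^2 .$$
These scales contribute at most $2\delta+64K^{-2}$. For $r_z<r<Kr_z$ the pair $(z,r)$ is not bad. Proposition \ref{planes}(2), applied at each $x\in Z\cap B_r(z)$, then gives $\beta(z,r)\le\eta$. This proves \eqref{small}.

\emph{Covering.} Selecting balls in order of decreasing radius, we obtain disjoint balls $B_{r_i}(z_i)$, with $r_i=r_{z_i}$, whose doubles cover $S$. By \eqref{small} and Lemma \ref{pack}, $\sum r_i^m\le C_0R^m$.

If $\rho r_i<\tau$, then $\mathcal M(S\cap B_{2r_i}(z_i))\le C(n,\rho)r_i^m$. Otherwise $(z_i,r_i)$ is bad. In that case $S_{\rho r_i}\cap B_{2r_i}(z_i)$ is covered by $C(n)\rho^{1-m}$ balls of radius $\rho r_i$. The rest of $S\cap B_{2r_i}(z_i)$, on which $\theta(\cdot,\rho r_i)\le L-\delta$, is covered by $C(n)\rho^{-n}$ such balls. In both cases
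$$\mathcal M(S\cap B_{2r_i}(z_i))\le\big[C(n)\rho A(L)+C(n,\rho)(1+A(L-\delta))\big]r_i^m .$$
Summing over $i$ and choosing $\rho$ with $C_0C(n)\rho\le1/2$, we get \eqref{rec}.

Iterating \eqref{rec} about $\Lambda/\delta$ times bounds $A(\Lambda)$ independently of $\tau$. So $Z\cap B_R(x_0)$ is covered by $C(R/\tau)^m$ balls of radius $\tau$, which gives both estimates of the theorem.

\emph{Rectifiability.} Let $\mu=\mathcal H^m|_Z$. By Proposition \ref{planes}(1),
$$\beta_\mu(x,t)^2\le Ct^{-m}\int_{B_t(x)}\omega(z,r(t))\,d\mu(z)\qquad(x\in Z,\ t\le r_0/2).$$
Since $\mu(B_t(z))\le Ct^m$, Fubini's theorem gives $\int\!\int_0^{r_0/2}\beta_\mu^2\frac{dt}td\mu\le C\Lambda\mu(Z)$. The rectifiability criterion applies.
\end{proof}

\section{One-dimensional $k_q$-homogeneous solutions}\label{s6}
Write $(x_n,y)=\rho(\cos\theta,\sin\theta)$. The $k$-homogeneous $L_a$-harmonic functions of $(x_n,y)$ are spanned by
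$$\rho^k\,{}_2F_1\big(-\tfrac k2,\tfrac{k+a}2;\tfrac12;\cos^2\theta\big),\qquad
\rho^k\cos\theta\;{}_2F_1\big(\tfrac{1-k}2,\tfrac{k+a+1}2;\tfrac32;\cos^2\theta\big).$$
For such a function $w$, let $A,B$ be its values and $g_+,g_-$ the values of $-\partial_y^aw$ at $x_n=1,-1$. Suppose $k\notin\mathbb Z$. Gauss's connection formula at $\cos^2\theta=1$ shows that $(g_+,g_-)$ can be prescribed freely, and that
\begin{equation}\label{sys}
A+B=\tau_e(g_++g_-),\qquad A-B=\tau_o(g_+-g_-).
\end{equation}
Here, with $\Gamma$ denoting Euler's function and $d_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$,
$$\tau_e=\gamma_k\frac{\sin(\pi pk/2)}{\sin(\pi k/2)},\qquad \tau_o=\gamma_k\frac{\cos(\pi pk/2)}{\cos(\pi k/2)},\qquad \gamma_k=\frac{\Gamma(1+pk)}{d_s\Gamma(1+k)} .$$
For $k=1$ the first relation in \eqref{sys} is unchanged, and the second becomes $g_+=g_-$.

\begin{proof}[Proof of Theorem \ref{sharp}]
The assumptions imply $q>1$. By the proof of Theorem \ref{orders}, they also imply $\mathcal T(u)=\mathcal C$. The interval $(pk,k)$ has length $2s<2$. So $\tau_e<0$ exactly when it contains an even integer, and $\tau_o<0$ exactly when it contains an odd integer. By \eqref{sys},
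$$Ag_++Bg_-=\mathcal Q(g):=\tfrac12\tau_e(g_++g_-)^2+\tfrac12\tau_o(g_+-g_-)^2 .$$
A nontrivial solution has $g=(f(A),f(B))$, and hence $\mathcal Q(g)>0$. If the interval contains two integers, this is impossible, and Lemma \ref{federer} gives the bound $n-2$.

Otherwise $\mathcal Q$ has a positive maximum on $\{F^*(g_+)+F^*(g_-)=1\}$, where $F^*$ is the Legendre transform of $F$. At the maximum point, $(A,B)=\frac12\nabla\mathcal Q(g)$ is a positive multiple of $(f^{-1}(g_+),f^{-1}(g_-))$. Since $p\neq1$, a multiple of the corresponding $w$ solves \eqref{ext}. By (L3), $A,B\ne0$, so $\mathcal T(w)=\{x_n=0\}$. The integral in \eqref{besov} is at most $C\tau^{1+qk}+C\tau^2\int_\tau^1x^{qk-2}dx=o(\tau)$, so $w$ is stationary.
\end{proof}

\begin{lemma}\label{class}
Let $k\le1$, and let $w$ be a one-dimensional limit of $u_{x,r}$ at a point of $\mathcal C$. Up to a rotation, one of the following holds:
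\begin{enumerate}
\item $k<1$ and $w=U$, where $U$ is the unique solution with $A>0>B$;
\item $q>1$ and $A=B\neq0$.
\end{enumerate}
Moreover, $U_n:=\partial_{x_n}U=\rho^{k-1}\Theta(\theta)$, with $\Theta>0$ on $[0,\pi]$.
\end{lemma}

\begin{proof}
If $q>1$, then $A,B\ne0$ by (L3). If $q=1$, then $\tau_e=0$, so $B=-A$, and $A\ne0$ by Lemma \ref{lim}(1). Thus $g=(f(A),f(B))$ in both cases. When $k=1$, the relation $g_+=g_-$ leaves only (2).

Let $k<1$, so that $0\le\tau_e<\tau_o$. For $A>0>B$, \eqref{sys} reads $(A,|B|)=T(\lambda_+A^p,\lambda_-|B|^p)$, where $T$ is a matrix with positive entries. In logarithmic coordinates this map is a contraction of constant $p$ for the maximum norm. So it has exactly one fixed point.

Suppose that $AB>0$ and $A\ne B$, so $q>1$, and let $|A/B|=e^{2t}$. Then \eqref{sys} gives
$$\frac1p>\frac{\tanh t}{\tanh pt}=\frac{\tau_o}{\tau_e}=\frac{\tan(\pi k/2)}{\tan(p\pi k/2)}>\frac1p,$$
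a contradiction.

Finally, $(\sin^a\!\theta\,\Theta')'=(1-k)pk\,\sin^a\!\theta\,\Theta$, with $\Theta(0)=kA>0$ and $\Theta(\pi)=-kB>0$. The maximum principle gives $\Theta>0$.
\end{proof}

For $k<1$ put $b=2k-2s>0$ and $\mathsf m(\theta)=\sin^a\!\theta\,\Theta^2$. Let $0=\nu_0<\nu_1<\cdots$ be the eigenvalues of $-(\mathsf m\chi')'=\nu\mathsf m\chi$ on $(0,\pi)$ with natural boundary conditions. Let $\chi_l$ be orthonormal eigenfunctions. In the coordinates $(x',\rho,\theta)$, with $x'\in\R^{n-1}$, the equation $\dv(y^aU_n^2\nabla\psi)=0$ becomes
\begin{equation}\label{lin}
\mathcal B\psi+\frac{(\mathsf m\psi_\theta)_\theta}{\rho^2\mathsf m}=0,\qquad \mathcal B=\Delta_{x'}+\partial_\rho^2+\frac b\rho\partial_\rho .
\end{equation}

\begin{lemma}\label{gap}
$\nu_1>b$.
\end{lemma}

\begin{proof}
The quotient $U/U_n=\rho\chi(\theta)$ solves \eqref{lin} for $y>0$. So $\zeta=\mathsf m\chi'$ satisfies $\zeta'=-b\,\mathsf m\chi$. The boundary conditions for $U$ and $U_n$ give
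$$\zeta(0)=-(1-p)f(A)\Theta(0)<0,\qquad \zeta(\pi)=(1-p)f(B)\Theta(\pi)<0 .$$
Since $U_n>0$, the function $\chi$ is first positive and then negative. So $\zeta$ first decreases and then increases, and $\zeta<0$ on $[0,\pi]$.

By Sturm's theory, we may take $\chi_1$ strictly decreasing, with $\chi_1(0)>0>\chi_1(\pi)$. Then
$$0<\int\mathsf m\chi'\chi_1'=\nu_1\int\mathsf m\chi\chi_1=b\int\mathsf m\chi\chi_1+[\zeta\chi_1]_0^\pi .$$
The last term is positive, so $\nu_1>b$.
\end{proof}

\section{Regularity of the nodal set for $k_q\le1$}\label{s7}
Let first $k<1$. In Lemmas \ref{comp} and \ref{harnack} and Proposition \ref{iof}, $u$ is any solution, stationary or not, extended evenly in $y$. Since $U(\cdot,y)$ is an increasing bijection of $\R$, there is a unique continuous function $\psi_u$ with
$$u(X)=U(x_n+\psi_u(X),y).$$
Since $U_n\ge c>0$ in $B_2$, $\psi_u$ is small in $B_1$ when $u-U$ is small. We call $\{\rho=0\}$ the \emph{edge}.

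\begin{lemma}\label{comp}
Let $\varphi=Q(x')+\kappa\rho^2$, with $Q$ a quadratic polynomial and $\Delta Q+2\kappa(1+b)>0$. Let $\Omega\Subset B_1$ be open and even in $y$. There is $C$ such that the following holds for small $\eps$. If $|\psi_u|\le\eps$ in $\Omega$ and $\psi_u\ge\eps\varphi$ on $\partial\Omega$, then $\psi_u\ge\eps\varphi-C\eps^2$ in $\Omega$. The symmetric statement, with $\Delta Q+2\kappa(1+b)<0$ and upper bounds, also holds.
\end{lemma}

\begin{proof}
Let $d(x)$ be the signed distance to $\{x_n=-\eps Q(x')\}$, so that $d=x_n+\eps Q+O(\eps^2)$ and $\Delta d=\eps\Delta Q+O(\eps^2)$. Put
$$T=d+\eps\kappa(d^2+y^2),\qquad V=U(T,y).$$
Then $\psi_V=\eps\varphi+O(\eps^2)$, and $V$ is strictly increasing in $x_n$. We have the exact identities $|\nabla T|^2=1+4\eps\kappa T$ and $TU_{nn}+yU_{ny}=(k-1)U_n$. Since $2k+a=1+b$, they give, for $y>0$,
$$y^{-a}L_aV=U_n(T,y)\big[2\eps\kappa(1+b)+(1+2\eps\kappa d)\Delta d\big]>0 .$$
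Moreover, $-\partial_y^aV=f(V)$ where $d\neq0$. The flux of $y^a\nabla V$ through the tube of radius $\varrho$ around $\{d=y=0\}$ is $O(\varrho^{k+a})\to0$. So $V$ is a weak subsolution of \eqref{ext}.

Let $V_t=V(\cdot-te_n)$. For a suitable $t_1=O(\eps^2)$, we have $V_{t_1}\le u$ on $\partial\Omega$. Let $t\ge t_1$ be the least value with $V_t\le u$ in $\overline\Omega$; it is $O(\eps)$. If $t>t_1$, then $u-V_t$ vanishes at an interior point. Since $f$ is nondecreasing, $u-V_t$ is a nonnegative supersolution across $\{y=0\}$. By the weak Harnack inequality it vanishes near that point, contradicting $L_aV_t>0$. Thus $t=t_1$.
\end{proof}

\begin{lemma}\label{harnack}
There are $\eps_0,c>0$ such that $|\psi_u|\le\eps_0$ in $B_1$ implies $\osc_{B_{1/16}}\psi_u\le(1-c)\osc_{B_1}\psi_u$.
\end{lemma}

\begin{proof}
Let $\eps=\osc_{B_1}\psi_u$ and $\bar X=\frac12e_{n+1}$. Suppose that $\psi_u(\bar X)\ge\inf\psi_u+\eps/2$; the other case is symmetric. After a translation in $x_n$ by at most $\eps_0$, we have $0\le\psi_u\le\eps$ in $B_{7/8}$, and $\psi_u\ge\eps/2$ at a point close to $\bar X$.

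Now $u-U$ is a nonnegative supersolution which is $L_a$-harmonic for $y>0$. The Harnack inequalities give $u-U\ge c\eps$ in $B_{3/4}$. Hence $\psi_u\ge c'\eps$ on $\{\rho^2=1/8n\}\cap B_{3/4}$. Apply Lemma \ref{comp} with
$$\varphi=c'\big(\tfrac18-|x'|^2+n\rho^2\big),\qquad\Omega=\{|x'|<\tfrac12,\ \rho^2<\tfrac1{8n}\}.$$
This gives $\psi_u\ge c'\eps/16$ in $\Omega\cap B_{1/8}$. In the rest of $B_{1/8}$, such a bound follows directly from $u-U\geq c\eps$.
\end{proof}

\begin{proposition}\label{iof}
There are $\alpha,r,\eps_1,C>0$ with the following property. If $u(0)=0$ and $|\psi_u|\le\eps\le\eps_1$ in $B_1$, then after a rotation of $\R^n$ by an angle at most $C\eps$ we have $|\psi_u|\le\eps r^{1+\alpha}$ in $B_r$.
\end{proposition}

\begin{proof}
By Lemma \ref{gap}, we can fix $\gamma\in(1,2)$ with $\gamma(\gamma+b-1)<\nu_1$. Fix also $0<\alpha<\gamma-1$. Let $u_j$ be solutions as in the statement with $\eps_j\to0$, and put $\psi_j=\psi_{u_j}/\eps_j$.

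\emph{Step 1: compactness.} Away from the edge, $(u_j-U)/\eps_j$ is locally bounded and satisfies a linear boundary condition whose coefficient tends to $f'(U)$. By (L1), a subsequence of $\psi_j$ converges there locally uniformly to some $\psi$. The functions $U_n\psi$ and $U_n$ solve the same linear problem. So $\psi$ is a weak solution of \eqref{lin} for $\rho>0$, with natural boundary conditions in $\theta$.

Iterating Lemma \ref{harnack} at edge points $z\in B_{1/2}$, we get $\osc_{B_\varrho(z)}\psi_j\le C\varrho^{\alpha_0}$ for $\eps_j/\eps_0\le\varrho\le1/2$ and some $\alpha_0>0$. So the convergence is uniform in $B_{1/2}$, $\psi$ is continuous, $|\psi|\le1$ and $\psi(0)=0$. By Lemma \ref{comp}, $\psi$ cannot be strictly touched from below by a function $\varphi$ as in that lemma. The symmetric statement holds from above.

\emph{Step 2: the higher modes.} Expand $\psi=\bar\psi(x',\rho)+\sum_{l\ge1}c_l(x',\rho)\chi_l(\theta)$. Then $\mathcal B\bar\psi=0$ and $\mathcal Bc_l=\nu_l\rho^{-2}c_l$ for $\rho>0$. By continuity of $\psi$, each $c_l$ vanishes on the edge. Any finite sum $h=(\sum c_l^2)^{1/2}$ is bounded by a fixed constant, and it satisfies $\mathcal Bh\ge\nu_1\rho^{-2}h$ where it is positive.

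For $|z'|\le1/3$, the function $\rho^\gamma+|x'-z'|^2$ satisfies the reverse inequality in $\{\rho<\rho_1,\ |x'-z'|<1/8\}$ if $\rho_1$ is small. The maximum principle gives $h(z',\rho)\le C\rho^\gamma$. Since $\psi-\bar\psi$ solves \eqref{lin}, the local $L^\infty$ estimate in balls of radius comparable to $\rho$ yields
\begin{equation}\label{modes}
|\psi-\bar\psi|\le C\rho^\gamma\quad\text{in }B_{1/4}.
\end{equation}

\emph{Step 3: the mean.} Let $\mathcal G=\{|x'|^2+\rho^2<1/25\}$. Let $P(x',\rho)$ be a polynomial, even in $\rho$, with $\mathcal BP=0$ and $P\le\bar\psi$ on the spherical boundary of $\mathcal G$. We claim that $P\le\bar\psi$ in $\mathcal G$.

If not, for small $\delta>0$ the function $\bar\psi-P-\delta\rho$ attains its minimum away from the spherical boundary. Since $\mathcal B\rho=b/\rho>0$, the minimum point $z$ lies on the edge. By \eqref{modes} and $\gamma>1$,
$$\psi\ge P(x',0)+\text{const}+\tfrac12\delta\rho\quad\text{near }z,$$
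with equality at $z$. So $\psi$ is strictly touched from below at $z$ by $Q(x')+\kappa\rho^2$, for a fixed $Q$ and every $\kappa$. This contradicts Step 1. The same argument gives comparison from above.

The map $P\mapsto\mathcal B((1/25-|x'|^2-\rho^2)P)$ is injective by the energy identity. It is therefore bijective on even polynomials of bounded degree. So every even polynomial agrees on the sphere with an even polynomial solution. By density and comparison, $\bar\psi$ is a uniform limit of such solutions in $\mathcal G$. It is then smooth and even in $\rho$ by (L2), applied with exponent $b$.

\emph{Conclusion.} By Steps 2 and 3, $|\psi-\xi\cdot x'|\le C|X|^\gamma$ for some $\xi$ with $|\xi|\le C$, where $C$ does not depend on the sequence. Choose $r$ with $Cr^\gamma\le\frac12r^{1+\alpha}$. In the direction $(\eps_j\xi,1)/|(\eps_j\xi,1)|$, the conclusion holds for $u_j$ when $j$ is large. The proposition follows by contradiction.
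\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
The trace of a blow-up limit at a point of $\D$ is zero. The proof of Theorem \ref{orders} shows that the other nodal points lie in $\mathcal C$, unless $k=1$ and $W(x,0^+)=-\infty$. In that case the blow-up limits are linear, so $x\in\mathcal R(u)$. Part (2) therefore follows from Lemmas \ref{federer} and \ref{class}. We prove (1).

\emph{The case $k<1$.} If $x_0\in\mathcal R(u)$, then by Lemma \ref{class} a rescaling of $u$ at $x_0$ is, up to a rotation, as close to $U$ as we like. Iterate Proposition \ref{iof} at each nearby nodal point $z$. We obtain a unit vector $\nu_z$, close to $e_n$, such that in $B_\varrho^+(z)$, for all small $\varrho$,
$$U\big((x-z)\cdot\nu_z-C\varrho^{1+\alpha},y\big)\le u\le U\big((x-z)\cdot\nu_z+C\varrho^{1+\alpha},y\big).$$
So the blow-up at $z$ is unique, and $z\in\mathcal R(u)$. It also follows that $|\nu_z-\nu_{z'}|\le C|z-z'|^\alpha$, and that each line parallel to $e_n$ meets $\Gamma(u)$ exactly once near $x_0$. Hence $\Gamma(u)$ is a $C^{1,\alpha}$ graph there.

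\emph{The case $k=1$.} By Lemma \ref{class}, a point $x_0\in\mathcal R(u)$ has $W(x_0,0^+)=-\infty$. For $z\in\Gamma(u)$ put $u_t=u_{z,e^t}$. Let $\xi(t)\cdot x$ be the projection of $u_t$ onto the linear functions of $x$ in $L^2(S^+,y^a)$, and let
$$\eps(t)=\sup_{B_1^+}|u_t-\xi(t)\cdot x|.$$
Up to a constant, $\eps(t)$ is the uniform distance of $u_t$ from the linear functions. Green's formula gives $\dot\xi=-c\int_{B_1'}f(u_t)\,x\,dx$ with $c>0$. When $\eps\le|\xi|$, the monotonicity of $f$ gives $\int_{B_1'}|f(u_t)-f(\xi\cdot x)|\le C|\xi|^{p-1}\eps$. Hence
\begin{equation}\label{ode}
\dot\xi=-c_2|\xi|^{p-1}\xi+O(|\xi|^{p-1}\eps),\qquad c_2>0 .
\end{equation}
Subtract from $u_t-\xi\cdot x$ the Neumann potential of $f(u_t)\mathbf 1_{B_1'}$, which is $O(|\xi|^p)$. Applying (L2) and $u_t(0)=0$, we obtain, for a large fixed $T$,
\begin{equation}\label{decay}
\eps(t-T)\le\tfrac14\eps(t)+C|\xi(t)|^p .
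\end{equation}
Also $\eps(t')+|\xi(t')-\xi(t)|\le C\eps(t)$ for $t'\in[t-T,t]$.

Suppose that $|\xi(t)|>K$ and $\eps(t)<\delta|\xi(t)|$, with $\delta$ small and then $K$ large. By \eqref{ode}, $|\xi(t-T)|\ge|\xi(t)|$. By \eqref{decay}, the same two inequalities then hold at $t-T$. They hold for $z=x_0$ at some time $t_0$, because the blow-up limits are linear and $M\to\infty$. By continuity they hold at $t_0$ for all nearby nodal points.

Iterating \eqref{decay} gives $\eps\le C|\xi|^p$ for $t\le t_0$. From \eqref{ode} we now get
$$|\xi|^{1-p}\ge c(t_0-t),\qquad \Big|\frac d{dt}\frac{\xi}{|\xi|}\Big|\le C|\xi|^{2p-2}\le\frac C{(t_0-t)^2}.$$
So $\xi/|\xi|$ converges to a unit vector $\nu_z$, and $u_t/|\xi|\to\nu_z\cdot x$, uniformly in $z$ as $t\to-\infty$. In particular $\nu_z$ is continuous in $z$. As before, $\Gamma(u)$ is near $x_0$ a graph, now of class $C^1$, made of points of $\mathcal R(u)$.
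\end{proof}

\begin{proof}[Proof of Corollary \ref{morse}]
If $x\in\D$, then $f'(u_{x,r})\to+\infty$ uniformly on $B_1'$. Rescalings of a fixed test function supported in an annulus then give infinitely many negative directions with disjoint supports. So $\D=\emptyset$.

Let $k\le1$, so that $s<1/2$, and suppose that $x\in\mathcal E(u)$. Some sequence $u_{x,r_j}$ converges to a solution $w$ with trace $A|x_n|^k$. By \eqref{sys}, $f'(w)=(p/\tau_e)|x_n|^{-2s}$. Put $G(t)=\Gamma(t+s)/\Gamma(t)$, which is increasing for $t>0$. The reflection and duplication formulas give
$$\frac p{\tau_e}=d_s4^s\,G\Big(\frac{1+k}2-s\Big)G\Big(1-\frac k2\Big)>d_s4^s\,G\Big(\frac14-\frac s2\Big)^2 .$$
The right-hand side is the best constant $C$ in the Hardy inequality $\int_{\R^2_+}y^a|\nabla\varphi|^2\ge C\int_\R|x_n|^{-2s}\varphi^2$; see \cite{He}. So the second variation of $w$ is negative on some $\varphi(x_n,y)$ with compact support.

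Multiply $\varphi$ by a slowly varying cut-off in $x'$, supported away from $x'=0$. This gives a negative direction supported in an annulus. By Fatou's lemma, it is also a negative direction for $u_{x,r_j}$ when $j$ is large. Along a subsequence the corresponding annuli around $x$ are disjoint, so the index is infinite. Thus $\mathcal E(u)=\emptyset$, and Theorems \ref{main} and \ref{reg} give the result.
\end{proof}

\end{document}
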